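\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Tilting Sheaves and Quivers for Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Kawamata \cite{toric} constructed complete exceptional collections on the
smooth stacks attached to projective toric pairs.
We ask here whether these derived categories come from ordinary finite
dimensional algebras.
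Our main result is that they do as soon as the boundary is large, even
without projectivity:

\begin{Thm}\label{main}
Let $X$ be a complete toric variety over $\mathbb{C}$ with at most quotient
singularities, and let the $D_i$ be its invariant prime divisors.
Then there is an integer $r_0$ with the following property.
For arbitrary integers $r_i \ge r_0$, the smooth Deligne-Mumford stack $\X$ of
the pair $(X, \sum_i \frac{r_i-1}{r_i}D_i)$ has a tilting sheaf.
Moreover, $D^b(\mathrm{Coh}(\X))$ has a complete exceptional collection.
\end{Thm}

We write $D(\X) = D^b(\mathrm{Coh}(\X))$.
A coherent sheaf $T$ in a thick subcategory $\A \subset D(\X)$ is a
{\em tilting sheaf} of $\A$ if $\Hom^p(T,T) = 0$ for $p \ne 0$ and no smaller
thick subcategory contains $T$.
If it is locally free, we call it a {\em tilting bundle}.
A tilting sheaf of $D(\X)$ identifies this category with the bounded derived
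category of finite dimensional modules over $\mathrm{End}(T)$.

For a crepant resolution of a toric singularity there are no exceptional
objects, and the expected description is by a quiver with potential.
We obtain one in every dimension, provided that the arrows are allowed to have
cohomological degrees:

\begin{Thm}\label{CY}
Let $\Delta$ be a lattice polytope of dimension $n-1$, and let $\X$ be the
toric stack of dimension $n$ given by the cone over a regular lattice
triangulation of $\Delta$.
Then $D(\X)$ is equivalent to the perfect derived category of the Ginzburg
algebra of a finite $\mathbb{Z}$-graded quiver with a polynomial potential.
The number of vertices is the normalized volume of $\Delta$, and the potential
is homogeneous for some positive weights on the arrows.
\end{Thm}

King \cite{King} conjectured that a smooth complete toric variety has a
tilting bundle which is a sum of line bundles.
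This fails for a surface (\cite{HP1}) and for Fano varieties (\cite{Efimov}).
Tilting bundles of higher rank exist on rational surfaces (\cite{HP2}), and
Bakhtary \cite{Bakhtary} proved that their existence passes from a smooth
variety and a smooth center to the blowing-up.
On the Calabi-Yau side, Van den Bergh \cite{ICM} conjectured that every
Gorenstein toric singularity has a noncommutative crepant resolution.
This is known for $n = 3$ by dimer models (\cite{Broomhead}, \cite{IU}).
Graded Calabi-Yau dg algebras for total spaces of vector bundles are
constructed in \cite{HN}.

We do not settle either of the two general problems.
The integer $r_0$ in Theorem~\ref{main} depends on $X$, so the theorem does not
cover the case without boundary, and our tilting sheaf need not be locally
free.
In Theorem~\ref{CY} we have no control of the degrees of the arrows.
Van den Bergh's conjecture would follow if they could be made non-positive.

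The obstacle to a proof of Theorem~\ref{main} by the minimal model program is
that its functors do not preserve sheaves.
A pull-back preserves vector bundles, and a direct image preserves sheaves
after a twist, but a flip involves both.
We therefore arrange that all the pull-backs come first.
This is possible by the weighted strong factorization theorem of Adiprasito and
Pak \cite{AP}, and a large boundary makes the log canonical divisor increase
at every step.

In \S 2 we treat all kinds of steps at once and bound the cohomological
degrees of a mutation.
The semiorthogonal decompositions used there are those of \cite{log-crep},
\cite{toric} and \cite{toric2}, expressed by windows as in \cite{HL} and
\cite{BFK}.
In \S 3 we glue tilting sheaves.
The construction is due to Liu, Vit\'oria and Yang \cite{LVY}, and the idea of
bounding the glued object from both sides is from \cite{Bakhtary}.
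Blowings-up are considered in \S 4 and contractions in \S 5, where
Theorem~\ref{main} is proved.
We prove Theorem~\ref{CY} in \S 6 by using windows at the fixed points.


\section{Toric walls}

Let $N$ be a lattice with dual $M$.
We describe a complete toric stack $\X$ by vectors $b_i \in N$ indexed by a
finite set $I$, and a simplicial complex $K$ of subsets of $I$ which span the
cones of a complete simplicial fan.
If $b_i$ is $r_i$ times a primitive vector, then we call $r_i$ its
{\em multiplicity}.
It corresponds to the coefficient $\frac{r_i-1}{r_i}$ of the boundary.
We have $\X = [U_K/G]$ (\cite{BCS}), where
\[
U_K = \{z \in \mathbb{A}^I ; \{i ; z_i = 0\} \in K\}
\]
and $G$ is the diagonalizable group with character group $\mathbb{Z}^I/M$.
We allow indices which belong to no member of $K$; they do not change $\X$.

Let $\mathcal{D}_i$ be the divisor $z_i = 0$, and put
$\OO(\chi) = \OO(\sum_i k_i\mathcal{D}_i)$ for $\chi = (k_i)$.
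Every coherent sheaf comes from a finitely generated graded module over
$\mathbb{C}[z]$, so it has a finite resolution by sums of the $\OO(\chi)$.

For $\tau \in K$, the {\em stratum} $\X(\tau)$ is the complete toric stack
given by the link of $\tau$ and the images of the $b_i$ in
$N/(N \cap \sum_{i \in \tau} \mathbb{R}b_i)$.
Thus $\X(\emptyset) = \X$.
Multiplicities do not decrease when we pass to a stratum.

A {\em wall} for $\X$ is a relation
\begin{equation}\label{relation}
\sum_{i \in I_+} a_ib_i = \sum_{i \in I_-} a_ib_i
\end{equation}
with positive integers $a_i$ and disjoint sets $I_+ \ne \emptyset$ and $I_-$,
which satisfies the following conditions.

(a) $I_+ \notin K$.

(b) There is a simplicial complex $L$ on $I_0 = I \setminus (I_+ \cup I_-)$
such that the members of $K$ containing $I_-$ are exactly the sets
$J \cup I_- \cup l$ for $J \subsetneq I_+$ and $l \in L$.

(c) $\alpha \ge \beta$, where $\alpha = \sum_{i \in I_+} a_i$ and
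$\beta = \sum_{i \in I_-} a_i$.

We put $c = \# I_-$ and $d = \alpha - \beta$.
The {\em center} $\F$ of the wall is the stratum $\X(J \cup I_-)$, where $J$
omits just one element of $I_+$.
The {\em weight} of $\OO(\chi)$ is
\[
w(\chi) = \sum_{i \in I_+} a_ik_i - \sum_{i \in I_-} a_ik_i.
\]
For $0 \le k \le d$, let $\A_k$ be the smallest triangulated subcategory of
$D(\X)$ which contains the $\OO(\chi)$ with $0 \le w(\chi) < \beta + k$.

Let $Z = U_L \subset \mathbb{A}^{I_0}$.
By (b), the intersection of the $\mathcal{D}_i$ for $i \in I_-$ is
\[
\mathcal{P} = [(\mathbb{A}^{I_+} \setminus 0) \times Z/G].
\]
Let $\iota: \mathcal{P} \to \X$ be the inclusion and
$\pi: \mathcal{P} \to [Z/G]$ the projection.
Let $\Z_k \subset D([Z/G])$ be the subcategory generated by the $\OO(\chi)$ of
weight $k$.
The kernel $G_0$ of the action of $G$ on $Z$ has dimension $1$, and
$\F = [Z/(G/G_0)]$.
Sheaves on $[Z/G]$ decompose according to the characters of $G_0$, and each of
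these extends to $G$.
Therefore $\Z_k$ is a finite direct sum of copies of $D(\F)$, in a way which
respects sheaves and vector bundles.

\begin{Lem}\label{decomp}
Let $0 \le k < d$.

(1) The functor $\iota_*\pi^*: \Z_k \to D(\X)$ is fully faithful, and
$\Hom^p(\iota_*\pi^*\Z_k, \A_k) = 0$ for all $p$.

(2) $\A_{k+1}$ is generated by $\A_k$ and $\iota_*\pi^*\Z_k$.
Moreover $\A_d = D(\X)$, and this holds also when $d = 0$.

(3) Every $E \in D(\X)$ fits in a distinguished triangle $C \to E \to E'$ with
$C \in \A_k$ and $E' \in \A_k^{\perp}$.
\end{Lem}

\begin{proof}
The cohomology of the structure sheaf of $\mathbb{A}^{I_+} \setminus 0$ has a
basis consisting of $1$, monomials of positive weight, and Laurent monomials
of weight at most $-\alpha$.
Hence, for $F \in \Z_u$ and $F' \in \Z_{u'}$, we have
\begin{equation}\label{vanish}
\Hom^p(\pi^*F, \pi^*F') =
\begin{cases} \Hom^p(F,F') &\text{ if } u' = u \\
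0 &\text{ if } -\alpha < u' - u < 0. \end{cases}
\end{equation}

(1) The conormal bundle of $\mathcal{P}$ is the sum of the
$\OO(-\mathcal{D}_i)$ for $i \in I_-$, which have the weights $a_i$.
So the cone of $L\iota^*\iota_*\pi^*F \to \pi^*F$ for $F \in \Z_k$ is an
iterated extension of objects of the $\pi^*\Z_u$ with $k < u \le k + \beta$.
Since $\beta < \alpha$, the first assertion follows from (\ref{vanish}).
Next, $\iota^!\OO(\chi)$ is a shifted line bundle of weight $w(\chi) - \beta$.
If $0 \le w(\chi) < \beta + k$, then $-\alpha < w(\chi) - \beta - k < 0$.
This gives the second assertion.

(2) If $w(\chi) = k$, then $\iota_*\pi^*\OO(\chi)$ has a Koszul resolution.
Its two end terms are line bundles of weights $k$ and $k + \beta$, and the
other weights lie strictly between these.
This proves the first assertion.
By (a), the Koszul complex of the $z_i$ for $i \in I_+$ is exact on $\X$.
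Hence the line bundles whose weights lie in any given set of $\alpha$
consecutive integers generate $D(\X)$.

(3) By (\ref{vanish}), we have $\iota_*\pi^*\Z_u \subset \A_k^{\perp}$ for
$k - d \le u \le -1$.
By the Koszul resolutions and descending induction on $u$, these subcategories
and $\A_k$ generate all line bundles with $k - d \le w(\chi) < \beta + k$.
This range consists of $\alpha$ integers, so $\A_k$ and $\A_k^{\perp}$
generate $D(\X)$.
\end{proof}

In particular, $\A_k$ is a component of a semiorthogonal decomposition, hence
is thick.
The object $E'$ in (3) is the {\em mutation} of $E$ through $\A_k$.
It defines an exact functor which vanishes on $\A_k$.
We denote by $D^{\le m}$ and $D^{\ge m}$ the halves of the standard
$t$-structure.

\begin{Lem}\label{bound}
Let $0 \le k < d$, and let $F \in \Z_k$ be a sheaf.
Then the mutation of $\iota_*\pi^*F$ through $\A_k$ belongs to $D^{\le -c}$.
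\end{Lem}

\begin{proof}
We extend $F$ to a finitely generated graded module of the same weight on
$\mathbb{A}^{I_0}$, pull it back to $\mathbb{A}^I$, and restrict it to $U_K$.
We obtain a sheaf $\tilde F$ on $\X$ having a finite resolution by sums of line
bundles of weight $k$.
The sheaf $\iota_*\pi^*F$ is resolved by the tensor product of $\tilde F$ with
the Koszul complex of the $z_i$ for $i \in I_-$.
All terms of this complex lie in $\A_k$, except for the term
\[
E = \tilde F \otimes \OO(- \sum_{i \in I_-} \mathcal{D}_i)
\]
in degree $-c$.
Let $C \to E \to E'$ be the triangle of Lemma~\ref{decomp}~(3).
It is enough to prove that $C \in D^{\le 0}$.

Consider the subsets $\sigma$ of $I$ of the following two kinds: the sets
$I_+ \cup I_- \cup l$ for $l \in L$, and the members of $K$ which do not
contain $I_-$.
The complement of $\sigma$ meets either both or neither of $I_+$ and $I_-$.
So there is a monomial $f$ of weight $0$ which involves exactly the variables
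$z_i$ with $i \notin \sigma$.
The open substacks $\X_f = \{f \ne 0\}$ cover $\X$, and we fix one of them.

The preimage of $\X_f$ in $U_K$ is obtained from the affine variety
$\{f \ne 0\}$ by removing the common zeros of the $z_i$ for $i \in I_+$.
Therefore
\begin{equation}\label{local}
H^p(\X_f, \OO(\chi)) = 0 \quad \text{ for } p > 0 \text{ and }
w(\chi) > -\alpha.
\end{equation}
It follows that $C \vert_{\X_f}$ is represented by a bounded complex
$C^{\bullet}$ of sums of line bundles $\OO(\chi)$ with
$0 \le w(\chi) < \beta + k$.

Let $\chi$ be in this range.
Since $f$ has weight $0$, we have
\[
\Hom^p_{\X_f}(\OO(\chi), E')
= \varinjlim_m \Hom^p_{\X}(\OO(\chi - m \deg f), E') = 0
\]
for all $p$.
Since $E$ is resolved by line bundles of weight $\beta + k$, we deduce from
(\ref{local}) that
\[
\Hom^p_{\X_f}(\OO(\chi), C) = \Hom^p_{\X_f}(\OO(\chi), E) = 0
\quad \text{ for } p > 0.
\]
Thus $\Hom(P, C^{\bullet})$ is exact in positive degrees for any direct summand
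$P$ of a sum of such line bundles.
If the last term $C^m$ has degree $m > 0$, we take $P = C^m$ and see that the
last differential is a split surjection.
We cancel it and repeat, until no term of positive degree is left.
\end{proof}


\section{Gluing}

The following lemma is \cite{LVY}~Theorem~3.1, together with the estimate of
\cite{Bakhtary}~Theorem~3.1 and its variant for sheaves.
We include the short proof.

\begin{Lem}\label{glue}
Let $P$ be a tilting sheaf of a thick subcategory $\A \subset D(\X)$.
Let $Q$ be an object such that $\Hom^p(Q,Q) = 0$ for $p > 0$ and
$\Hom^p(Q,\A) = 0$ for all $p$, and let $C \to Q \to Q'$ be a distinguished
triangle with $C \in \A$ and $Q' \in \A^{\perp}$.
Assume that $Q \in D^{\ge 0}$ and $Q' \in D^{\le 0}$.

(1) The thick subcategory generated by $\A$ and $Q$ has a tilting sheaf
$P \oplus V$.

(2) If $P$ is locally free and the derived fibers of $Q$ have no cohomology in
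negative degrees, then $V$ is locally free.
\end{Lem}

\begin{proof}
We represent $C$ by a bounded complex whose terms are direct summands of sums
of copies of $P$.
Let $C_+$ be the subcomplex of the terms of degrees $\ge 1$, and $C_-$ the
quotient.
Let $V$ be the cone of $C_+ \to Q$.
The octahedral axiom gives distinguished triangles
\[
Q \to V \to C_+[1], \qquad C_- \to V \to Q'.
\]
The terms of $C_+[1]$ are in degrees $\ge 0$, and those of $C_-$ are in degrees
$\le 0$.
So the first triangle shows that $V \in D^{\ge 0}$, and the second that
$V \in D^{\le 0}$.
Under the assumptions of (2), the same argument applies to the derived fibers,
hence $V$ is locally free.

Let $p > 0$.
The two triangles give
\[
\Hom^p(V,P) = \Hom^p(C_+[1],P) = 0, \qquad
\Hom^p(P,V) = \Hom^p(P,C_-) = 0.
\]
The first vanishing implies that $\Hom^p(V,C_-) = 0$.
We also have
\[
\Hom^p(V,Q') = \Hom^p(Q,Q') = \Hom^p(Q,Q) = 0.
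\]
Hence $\Hom^p(V,V) = 0$.
There are no negative extensions between sheaves, and $P$ and $V$ generate $Q$.
\end{proof}

\begin{Thm}\label{wall}
Let a wall for $\X$ be given, with center $\F$.
If $\A_0$ and $D(\F)$ have tilting sheaves (resp. tilting bundles), then so has
$D(\X)$.
The same holds for complete exceptional collections.
\end{Thm}

\begin{proof}
Assume that $\A_k$ has a tilting sheaf (resp. bundle) for some $k < d$.
The category $\Z_k$ has a tilting sheaf (resp. bundle) $F$, and we put
$Q = \iota_*\pi^*F[-c]$.
Then $Q \in D^{\ge 0}$, and its mutation lies in $D^{\le 0}$ by
Lemma~\ref{bound}.
If $F$ is locally free, then the derived fibers of $Q$ are concentrated in the
degrees from $0$ to $c$, because $\mathcal{P}$ is smooth of codimension $c$.
By Lemmas~\ref{decomp} and \ref{glue}, $\A_{k+1}$ has a tilting sheaf
(resp. bundle).
The last assertion follows from Lemma~\ref{decomp} alone.
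\end{proof}

A wall with $I_- = \emptyset$ is a fibration over $\F$.
Then $\beta = 0$ and $\A_0 = 0$, so we obtain:

\begin{Cor}\label{fiber}
If $I_- = \emptyset$ and $\F$ has a tilting bundle, then so has $\X$.
\end{Cor}


\section{Blowing-up}

Let $\mathcal{Y}$ be a complete toric stack with complex $K'$, let
$I_+ \in K'$ be non-empty, and let $a_i$ for $i \in I_+$ be positive integers.
We add a new index $e$ with the vector
\begin{equation}\label{new}
b_e = \sum_{i \in I_+} a_ib_i
\end{equation}
and let $\X$ be given by the star subdivision $K$ of $K'$ at $b_e$.
There is a morphism $f: \X \to \mathcal{Y}$ with
$f^*\mathcal{D}_i = \mathcal{D}_i + a_i\E$ for $i \in I_+$, where
$\E = \mathcal{D}_e$.
We call it a {\em blowing-up} of total weight $\alpha = \sum_i a_i$.
If $I_+ = \{i\}$, then $e$ replaces the vertex $i$, and $f$ is the root
construction of order $\alpha$ along $\mathcal{D}_i$, which is flat.

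The equation (\ref{new}) is a wall for $\X$ with $I_- = \{e\}$, $\beta = 1$
and center $\mathcal{Y}(I_+)$.
The line bundles of weight $0$ are the pull-backs from $\mathcal{Y}$.
We have
\begin{equation}\label{push}
Rf_*\OO(m\E) = \OO_{\mathcal{Y}} \quad \text{ for } 0 \le m < \alpha.
\end{equation}
Indeed, $\OO(m\E)$ has weight $-m$, so the higher direct images vanish by
(\ref{local}).
The monomials of weight $-m$ in $z_e$ and the $z_i$ for $i \in I_+$ are the
products of $z_e^m$ with the monomials in the $z_iz_e^{a_i}$, and this gives
the direct image.

\begin{Thm}\label{blowup}
If every stratum of $\mathcal{Y}$ has a tilting bundle, then so has every
stratum of $\X$.
\end{Thm}

\begin{proof}
By (\ref{push}), $Lf^*$ is an equivalence from $D(\mathcal{Y})$ to $\A_0$, and
it preserves vector bundles.
By Theorem~\ref{wall}, a blowing-up has a tilting bundle whenever its base and
its center have one.

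Let $\tau \in K$.
There are three cases.

(1) $e \notin \tau$ and $\tau \cup I_+ \notin K'$.
Then $\X(\tau) = \mathcal{Y}(\tau)$.

(2) $e \notin \tau$ and $\tau \cup I_+ \in K'$.
The image of (\ref{new}) shows that $\X(\tau)$ is a blowing-up of
$\mathcal{Y}(\tau)$ with center $\mathcal{Y}(\tau \cup I_+)$.

(3) $e \in \tau$.
Put $\F = \mathcal{Y}((\tau \setminus \{e\}) \cup I_+)$.
If $I_+ \setminus \tau$ has only one element, then $\X(\tau) = \F$.
Otherwise, the image of (\ref{new}) is a wall for $\X(\tau)$ with the index
sets $I_+ \setminus \tau$ and $\emptyset$, and with center $\F$.
So Corollary~\ref{fiber} applies.
\end{proof}

\begin{Cor}\label{tower}
Let $\Sigma$ be obtained from the fan of $\mathbb{P}^n$ by a sequence of star
subdivisions at rational rays, and let $R$ be a positive integer.
Then there is a toric stack with fan $\Sigma$ and with all multiplicities at
least $R$ which has a tilting bundle and a complete exceptional collection.
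\end{Cor}

\begin{proof}
We multiply the primitive vectors of the fan of $\mathbb{P}^n$ by $R$.
Each stratum of positive dimension of the resulting stack has a wall with
$I_- = \emptyset$ whose center is a point.
So it has a tilting bundle by Corollary~\ref{fiber}.
Every rational ray in the relative interior of a cone contains a vector of the
form (\ref{new}), and this vector lies again in $RN$.
Hence each star subdivision is realized by a blowing-up, and we apply
Theorem~\ref{blowup}.
The same induction gives the exceptional collection.
\end{proof}


\section{Contraction}

Let $\X$ be a complete toric stack with complex $K$, and let $I_- \in K$ be
non-empty.
Let $b_e \in N$ be a new vector such that
\begin{equation}\label{inside}
\alpha b_e = \sum_{i \in I_-} a_ib_i, \qquad
\alpha \ge \beta = \sum_{i \in I_-} a_i
\end{equation}
with positive integers $\alpha$ and $a_i$.
Let $\X'$ be the stack given by the star subdivision at $b_e$.
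We say that $\X$ is an {\em increasing contraction} of $\X'$, because the log
canonical divisor does not decrease from $\X'$ to $\X$.
If $I_-$ has only one element, then $\X$ is obtained from $\X'$ by raising one
multiplicity to an arbitrary larger integer.

The equation (\ref{inside}) is a wall for $\X$ with $I_+ = \{e\}$ and center
$\F = \X(I_-)$.

\begin{Thm}\label{contraction}
If $\X'$ and $\F$ have tilting sheaves, then so has $\X$.
The same holds for complete exceptional collections.
\end{Thm}

\begin{proof}
Let $\mathcal{W}$ be obtained from $\X'$ by replacing $b_e$ with $\alpha b_e$,
and let $\E$ be the corresponding divisor.
We have a root construction $\nu: \mathcal{W} \to \X'$ of order $\alpha$, and a
blowing-up $\mu: \mathcal{W} \to \X$ of total weight $\beta$.
We claim that $\Phi = R\mu_* \circ \nu^*$ is an equivalence from $D(\X')$ to
$\A_0$ (cf. \cite{log-crep}~Theorem~4.2).

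Comparing the coefficients of $\E$, we find
\[
\nu^*\OO_{\X'}(\chi) = \mu^*\OO_{\X}(\chi) \otimes \OO(w(\chi)\E).
\]
Assume that $0 \le w(\chi) < \beta$.
By (\ref{push}) for $\mu$, we have $\Phi(\OO_{\X'}(\chi)) = \OO_{\X}(\chi)$.
By adjunction and (\ref{push}) for $\nu$, we have for any $E \in D(\X')$
\[
\begin{split}
\Hom^p(\Phi(\OO_{\X'}(\chi)), \Phi(E))
&= \Hom^p(\nu^*\OO_{\X'}(\chi), \nu^*E \otimes \OO(w(\chi)\E)) \\
&= \Hom^p(\OO_{\X'}(\chi), E)
\end{split}
\]
and this identification is inverse to the map induced by $\Phi$.
The line bundles in this range generate $D(\X')$, because the Koszul complex
of the $z_i$ for $i \in I_-$ is exact on $\X'$.
The claim follows.

Let $T$ be a tilting sheaf on $\X'$.
Then $T(-m\mathcal{D}_e)$ is also a tilting sheaf for any $m$.
Since $\nu$ is flat, its derived pull-back is the sheaf
$\nu^*T \otimes \OO(-m\alpha\E)$.
For large $m$ this sheaf has no higher direct images under $\mu$, by Serre
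vanishing.
Therefore $\Phi(T(-m\mathcal{D}_e))$ is a tilting sheaf of $\A_0$, and we
conclude by Theorem~\ref{wall}.
\end{proof}

We use the weighted strong factorization theorem in the following form:

\begin{Thm}[\cite{AP}]\label{factor}
Any two complete rational simplicial fans in $N_{\mathbb{R}}$ have a common
refinement which is obtained from each of them by a finite sequence of star
subdivisions at rational rays.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{main}]
We argue by induction on $n = \dim X$, the case $n = 0$ being trivial.
Let $\Sigma_0$ be the fan of $X$.
By Theorem~\ref{factor}, there are fans $\Sigma_1, \dots, \Sigma_m$ such that
$\Sigma_k$ is the star subdivision of $\Sigma_{k-1}$ at a new primitive vector
$u_k$, and that $\Sigma_m$ is an iterated star subdivision of the fan of
$\mathbb{P}^n$.

The fans $\Sigma_k$ have only finitely many cones.
By the induction hypothesis, there is an integer $R$ with the following
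property: if a stack has one of the fans $\Sigma_k$ and all its multiplicities
are at least $R$, then each of its strata of dimension less than $n$ has a
tilting sheaf and a complete exceptional collection.
Let $\X^0$ be the stack with fan $\Sigma_m$ given by Corollary~\ref{tower} for
this $R$, and let $s$ be its largest multiplicity.

We write $u_k$ as a positive linear combination of the primitive generators of
a cone of $\Sigma_{k-1}$.
Let $\gamma$ be a positive integer which bounds the sum of the coefficients for
every $k$.
We put
\[
r_0 = \gamma^m s.
\]

Let $r_i \ge r_0$ be given.
We assign the multiplicities $r_i$ to the rays of $\Sigma_0$, and the
multiplicity $\gamma^{m-k}s$ to the ray of $u_k$.
Let $\X_k$ be the resulting stack with fan $\Sigma_k$, so that $\X_0 = \X$.

Every multiplicity of $\X_m$ is at least $s$.
So we pass from $\X^0$ to $\X_m$ by raising the multiplicities one at a time,
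and these steps are increasing contractions.
Every multiplicity of $\X_{k-1}$ is at least $\gamma^{m-k+1}s$.
Hence $\gamma^{m-k}s\,u_k$ is a positive combination of the vectors of a cone
of $\X_{k-1}$ in which the sum of the coefficients is at most $1$.
This means that $\X_{k-1}$ is an increasing contraction of $\X_k$.

All multiplicities occurring in these steps are at least $R$, and the centers
are strata of dimension less than $n$.
Therefore Theorem~\ref{contraction} applies at each step, and the assertion
passes from $\X^0$ to $\X$.
\end{proof}

\begin{Rem}
The order of the steps is essential.
The functor $\Phi$ produces ideal sheaves from line bundles, and the derived
pull-back of such a sheaf by a later blowing-up may have cohomology in negative
degrees.
For this reason we cannot use weak factorization.
\end{Rem}


\section{Calabi-Yau case}

We first fix the terminology of Theorem~\ref{CY}, following \cite{VdB}.
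Let $R$ be a finite product of copies of $\mathbb{C}$, one for each vertex, and
let $V$ be a finite dimensional graded $R$-bimodule of arrows.
Let $\eta \in V \otimes_R V$ be a non-degenerate graded antisymmetric element
of degree $2-n$.
It defines the necklace bracket $\{\ ,\ \}$.
A {\em potential} is a linear combination $W$ of cyclic words of degree $3-n$
such that $\{W,W\} = 0$.
The {\em Ginzburg algebra} is the tensor algebra $T_R(V \oplus Rt)$, where $t$
is a loop of degree $1-n$ at each vertex, with the differential given by
$dv = \{W,v\}$ and $dt = \eta$.
Self-dual loops are allowed in $V$.

Let $\X$ be as in Theorem~\ref{CY}.
A maximal cone $\sigma$ gives a chart $[\mathbb{A}^{\sigma}/G_{\sigma}]$, where
$G_{\sigma}$ is a finite abelian group whose order is the normalized volume of
the corresponding simplex.
We take a general $\lambda \in N$ in the interior of the support of the fan.
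After replacing $\lambda$ by a multiple, we have
$\lambda = \sum_{h \in \sigma} c_hb_h$ with non-zero integers $c_h$ for each
$\sigma$.
Then $\mathbb{G}_m$ acts on $\X$ through $\lambda$, and the coordinate $z_h$ of
the chart has the weight $c_h$.
In this section, weights refer to this action.

The attracting cell in a chart is defined by $z_h = 0$ for $c_h < 0$.
These cells form a partition of $\X$.
Since the triangulation is regular, we can number them as $S_1, \dots, S_m$ so
that every $U_i = S_1 \cup \dots \cup S_i$ is open (\cite{BB}).
Let $p_i$ be the origin of the chart of $S_i$, and $G_i$ its group.
Let $\epsilon_i$ be the sum of the $\vert c_h \vert$ for $c_h < 0$ in this
chart.
Thus $\epsilon_1 = 0$, and $\epsilon_i > 0$ for $i > 1$.
By the weights of an equivariant object at $p_i$, we mean those of its derived
fiber.

The next lemma is a special case of the window theorem of \cite{HL}.

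\begin{Lem}\label{extend}
For $i > 1$, any equivariant object of $D(U_{i-1})$ extends to an equivariant
object of $D(U_i)$ whose weights at $p_i$ lie in $[0, \epsilon_i - 1]$.
\end{Lem}

\begin{proof}
Let $F$ be any bounded coherent equivariant extension, and let
$\iota: S_i \to U_i$ be the inclusion.
Let $q$ be the highest weight of $F$ at $p_i$, and $H$ the part of weight $q$
of the derived fiber.
The coordinates on $S_i$ have positive weights, so $\OO_{S_i} \otimes H$ is a
quotient of the minimal free complex representing $L\iota^*F$.
We obtain a morphism $F \to \iota_*(\OO_{S_i} \otimes H)$.
The weights of its target at $p_i$ lie in $[q - \epsilon_i, q]$, and it is an
isomorphism in weight $q$.

If $q \ge \epsilon_i$, we replace $F$ by the shifted cone of this morphism.
This lowers the highest weight and creates no negative weight.
After finitely many steps all weights are less than $\epsilon_i$.
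If the lowest weight $q'$ is then negative, we apply the same operation to the
dual of $F$.
This removes $q'$ and creates weights only in $[q'+1, q'+\epsilon_i]$.
We repeat until no negative weight is left.
\end{proof}

For a character $\rho$ of $G_i$, we take the sheaf $\OO_{S_i} \otimes \rho$ on
$U_i$ with its generator in weight $\epsilon_i$.
We extend it by Lemma~\ref{extend} successively to an object $E_{i,\rho}$ on
$\X$.
Its weights at $p_l$ lie in $[0, \epsilon_l]$, and the weight $\epsilon_l$
occurs only for $l = i$.
The number of these objects is the normalized volume of $\Delta$.

\begin{Lem}\label{positive}
(1) The $E_{i,\rho}$ generate $D(\X)$ as a thick subcategory.

(2) The space $\Hom^*(E_{i,\rho}, E_{j,\rho'})$ has no negative weights.
Its part of weight $0$ vanishes if $j > i$, and is $\Hom_{G_i}(\rho,\rho')$ in
degree $0$ if $j = i$.
\end{Lem}

\begin{proof}
(1) The sheaves $\OO_{S_i} \otimes \rho$ generate the category of objects on
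$U_i$ supported on $S_i$.
This is the quotient of the category of objects on $\X$ supported on
$\X \setminus U_{i-1}$ by those supported on $\X \setminus U_i$.
The assertion follows by descending induction on $i$.

(2) Put $F = E_{i,\rho}^{\vee} \otimes E_{j,\rho'}$.
The complex $R\Gamma(\X,F)$ is an iterated extension of the local cohomology
complexes $R\Gamma_{S_l}(U_l,F)$.
The local cohomology of the structure sheaf of the chart along $S_l$ has the
lowest weight $\epsilon_l$, and this weight space is spanned by
$\prod_{c_h < 0} z_h^{-1}$.
The weights of $F$ at $p_l$ are at least $-\epsilon_l$, with strict inequality
for $l \ne i$.
Using a minimal free complex for $F$ on the chart, we see that there is no
negative weight, and that only $l = i$ contributes to the weight $0$.

If $j > i$, then $F$ vanishes on $U_i$.
If $j = i$, then the contribution comes from the first term of the Koszul
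resolution of $\OO_{S_i} \otimes \rho$ and the last term of that of
$\OO_{S_i} \otimes \rho'$.
The determinant and the shift in the latter cancel those of the local
cohomology, and we obtain $\Hom_{G_i}(\rho,\rho')$.
\end{proof}

We shall use the structure theorem of Van den Bergh \cite{VdB} in the following
case.
Let $A = (T_RU,d)$ be a dg algebra with $U$ finite dimensional and concentrated
in negative degrees, and with $d$ having no constant or linear terms.
Assume that $A$ is Calabi-Yau of dimension $n' \ge 3$, and that its Calabi-Yau
class is {\em exact}, i.e., lies in the image of the Connes operator
$HC_{n'-1}(A) \to HH_{n'}(A)$.
Then $A$ is isomorphic to a Ginzburg algebra of dimension $n'$.
The theorem is stated in \cite{VdB} for completed algebras and weak
equivalences.
But $A$ is finite dimensional in each degree, so it equals its completion, and
a weak equivalence between minimal algebras gives an isomorphism.

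\begin{proof}[Proof of Theorem~\ref{CY}]
Let $A$ be the dg endomorphism algebra of the sum of the $E_{i,\rho}$, with its
grading by weights.
By Lemma~\ref{positive}~(1), $D(\X)$ is the perfect derived category of $A$.
We give the new weight $mq + i - j$ to a morphism of weight $q$ from
$E_{i,\rho}$ to $E_{j,\rho'}$.
This is compatible with the composition.
By Lemma~\ref{positive}~(2), the cohomology of $A$ now lies in positive weights,
except for the algebra $R$ spanned by the identities of the $E_{i,\rho}$.

By induction on the weight, we can replace $A$ by a minimal model $(T_RU,d)$
with $U$ of positive weights.
Then $R \otimes^L_A R \cong R \oplus U[1]$.
Bimodules over $A$ correspond to complexes on $\X \times \X$ (\cite{BFN}), and
the diagonal bimodule corresponds to the coherent sheaf $\delta_*\OO_{\X}$,
where $\delta$ is the diagonal morphism.
This sheaf is a perfect complex, hence $U$ is finite dimensional.

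The form $\bigwedge_{h \in \sigma} dz_h$ extends to a trivialization of
$\omega_{\X}$, because the $b_h$ all have height $1$.
Its weight is positive, being a positive multiple of the height of $\lambda$.
Thus $A$ is Calabi-Yau of dimension $n$, with a class in $HH_n(A)$ of some
weight $g > 0$.
We have
\[
HH_{n+1}(A) = \Hom^{-1}(\delta_*\OO_{\X}, \delta_*\OO_{\X}) = 0.
\]
In positive weights, the Hochschild homology is an acyclic complex for the
Connes operator (\cite{Loday}~4.1.13).
Hence the Calabi-Yau class is exact.

For a large integer $k$, we change the degree of an element of degree $p$ and
weight $q$ to $p - 2kq$.
No signs are affected.
Now $U$ is in negative degrees, and $A$ is exact Calabi-Yau of dimension
$n + 2kg$.
By the theorem quoted above, $A$ is a Ginzburg algebra for a suitable choice of
free generators.

It remains to see that these data are homogeneous for the weight.
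Let $\kappa$ be a bound for the absolute values of the original degrees in $U$.
A word of weight $q$ has length at most $q$, so its new degree lies between
$-(2k+\kappa)q$ and $-(2k-\kappa)q$.
The new degrees of the generators, of $\eta$ and of $W$ have the form
$p - 2kq$, where $(p,q)$ runs over a finite set independent of $k$.
If $k$ is large enough, then every word of such a degree has the weight $q$.
Hence all the data are homogeneous, and $\eta$, $t$ and $W$ have the weight
$g$.
In particular $W$ is a finite sum.
Returning to the original degrees, we obtain a Ginzburg algebra of dimension
$n$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AP}
K.~Adiprasito and I.~Pak.
{\em All triangulations have a common stellar subdivision}.
arXiv:2404.05930.

\bibitem{Bakhtary}
P.~Bakhtary.
{\em Tilting bundles on blowups along smooth centers}.
arXiv:2612.43269.

\bibitem{BFK}
M.~Ballard, D.~Favero and L.~Katzarkov.
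{\em Variation of geometric invariant theory quotients and derived categories}.
J. Reine Angew. Math. {\bf 746} (2019).

\bibitem{BFN}
D.~Ben-Zvi, J.~Francis and D.~Nadler.
{\em Integral transforms and Drinfeld centers in derived algebraic geometry}.
J. Amer. Math. Soc. {\bf 23} (2010).

\bibitem{BB}
A.~Bia{\l}ynicki-Birula.
{\em Some properties of the decompositions of algebraic varieties determined by
actions of a torus}.
Bull. Acad. Polon. Sci. {\bf 24} (1976).

\bibitem{BCS}
L.~Borisov, L.~Chen and G.~Smith.
{\em The orbifold Chow ring of toric Deligne-Mumford stacks}.
J. Amer. Math. Soc. {\bf 18} (2005).

\bibitem{Broomhead}
N.~Broomhead.
{\em Dimer models and Calabi-Yau algebras}.
Mem. Amer. Math. Soc. {\bf 215} (2012).

\bibitem{Efimov}
A.~Efimov.
{\em Maximal lengths of exceptional collections of line bundles}.
J. London Math. Soc. {\bf 90} (2014).

\bibitem{HL}
D.~Halpern-Leistner.
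{\em The derived category of a GIT quotient}.
J. Amer. Math. Soc. {\bf 28} (2015).

\bibitem{HN}
N.~Hanihara and Y.~Nakajima.
{\em Non-commutative crepant resolutions via higher rank vector bundles}.
arXiv:2611.35649.

\bibitem{HP1}
L.~Hille and M.~Perling.
{\em A counterexample to King's conjecture}.
Compos. Math. {\bf 142} (2006).

\bibitem{HP2}
L.~Hille and M.~Perling.
{\em Tilting bundles on rational surfaces and quasi-hereditary algebras}.
Ann. Inst. Fourier {\bf 64} (2014).

\bibitem{IU}
A.~Ishii and K.~Ueda.
{\em Dimer models and the special McKay correspondence}.
Geom. Topol. {\bf 19} (2015).

\bibitem{log-crep}
Y.~Kawamata.
{\em Log crepant birational maps and derived categories}.
J. Math. Sci. Univ. Tokyo {\bf 12} (2005).

\bibitem{toric}
Y.~Kawamata.
{\em Derived categories of toric varieties}.
Michigan Math. J. {\bf 54} (2006).

\bibitem{toric2}
Y.~Kawamata.
{\em Derived categories of toric varieties II}.
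Michigan Math. J. {\bf 62} (2013).

\bibitem{King}
A.~King.
{\em Tilting bundles on some rational surfaces}.
Preprint, 1997.

\bibitem{LVY}
Q.~Liu, J.~Vit\'oria and D.~Yang.
{\em Gluing silting objects}.
Nagoya Math. J. {\bf 216} (2014).

\bibitem{Loday}
J.-L.~Loday.
{\em Cyclic homology}.
Springer, 1992.

\bibitem{VdB}
M.~Van den Bergh.
{\em Calabi-Yau algebras and superpotentials}.
Selecta Math. {\bf 21} (2015).

\bibitem{ICM}
M.~Van den Bergh.
{\em Noncommutative crepant resolutions, an overview}.
Proceedings of the ICM 2022.

\end{thebibliography}

\end{document}
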